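\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}
\newcommand{\W}{W_0^{1,p}(\Omega)}
\newcommand{\intO}{\int_\Omega}
\newcommand{\Hp}[1]{$(\mathcal H_{#1})$}

\title{On the domains in which the antimaximum principle\\ for the $p$-Laplacian holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the bounded domains $\Omega\subset\mathbb R^N$ in which the Dirichlet problem for $-\Delta_p u=\lambda\,m(x)|u|^{p-2}u+f(x)$ obeys the antimaximum principle. Nothing is assumed about $\partial\Omega$, the exponent $p>1$ is arbitrary, and $m$ may be unbounded and indefinite. The principle holds for all nonnegative $f$ in the Lorentz space $L^{\gamma,r}(\Omega)$, $r=\min\{1,1/(p-1)\}$, if and only if the first eigenfunction $\varphi_1$ satisfies a Hopf-type inequality of order $(p-N/\gamma)/(p-1)$. This determines the critical Lebesgue exponent of every domain. We also prove that the interval of validity has length at least $c\intO f\varphi_1\,dx/\|f\|_{\gamma,r}$, a bound of optimal order which for $p\ne2$ is new even in smooth domains. Sign-changing sources and sublinear perturbations are treated as well.
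\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This work is concerned with the influence of the domain on the sign of weak solutions $u\in\W$ of the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{\begin{aligned}
-\Delta_p u&=\lambda\,m(x)|u|^{p-2}u+f(x)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Everywhere below, $p>1$, $p'=p/(p-1)$, $N\ge2$, and $\Omega\subset\mathbb R^N$ is an \emph{arbitrary} bounded domain. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $w_\pm=\max\{\pm w,0\}$, and $\|\cdot\|_\sigma$ is the norm of $L^\sigma(\Omega)$. The weight is always subject to the following assumption:
\begin{itemize}
\item[$(\mathcal M)$] $m_+\not\equiv0$ and $m\in L^\kappa(\Omega)$ for some finite $\kappa>\max\{1,N/p\}$.
\end{itemize}
Put $S=\{v\in\W:\intO m|v|^p\,dx=1\}$. The first two positive eigenvalues of \eqref{P} with $f=0$ are
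\begin{equation}\label{eq:eig}
\lambda_1=\min_{v\in S}\|\nabla v\|_p^p,\qquad
\lambda_2=\inf_{h\in C(\mathbb S^1,S),\ h\text{ odd}}\ \max_{\zeta\in\mathbb S^1}\|\nabla h(\zeta)\|_p^p .
\end{equation}
By \cite{Cu}, $\lambda_1<\lambda_2$, no eigenvalue lies between them, and $\lambda_1$ is simple. Its eigenfunction $\varphi_1$ is bounded, continuous and positive in $\Omega$. We normalize it by $\|\varphi_1\|_\infty=1$.

Given a nontrivial $f\ge0$, we say that the \emph{antimaximum principle} (AMP) holds for $f$ if there is $\delta>0$ such that all solutions of \eqref{P} with $\lambda\in(\lambda_1,\lambda_1+\delta)$ are negative in $\Omega$. We address two questions: in which domains is this true, and how large is $\delta$?

\subsection{Smooth domains}

The AMP was discovered by Cl\'ement and Peletier \cite{CP} for $p=2$ and extended to all $p>1$, for bounded data, in \cite{FGTT}. Sign-changing sources were considered in \cite{AGa}. Bobkov and Tanaka \cite{BT}, whose work is our starting point, proved the AMP in $C^{1,1}$ domains for $m,f\in L^\gamma(\Omega)$, $\gamma>N$, and allowed a sublinear perturbation. For $p=2$ the principle fails in $L^N(\Omega)$, as shown by Sweers \cite{Sw}. The nonlinear proofs have a common scheme: normalized solutions converge to $-\varphi_1$ in $C^1(\overline\Omega)$, and the Hopf lemma for $\varphi_1$ converts this into a sign. In \cite{BT} the Hopf lemma is a separate hypothesis, and the authors ask whether it is automatic.

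Upper bounds for $\delta$ can be found in \cite{BDI}. For $p=2$, a lower bound of order $\intO f\varphi_1\,dx/\|f\|_\gamma$ was obtained in \cite{FHT} by orthogonal decomposition. For general $p$, Bobkov \cite{Bo} recently showed by compactness that $\delta$ stays away from zero as long as this quotient does. He posed a quantified lower bound for $p\neq 2$ as an open problem.

\subsection{Nonsmooth domains}

The scheme above breaks down already in $C^1$ domains, and the AMP itself can be lost: Birindelli \cite{Bi} showed that it fails in a square for $p=2$ and $m=f=1$. In the linear case, sufficient conditions in terms of the Green function are due to Pinchover \cite{Pi}. Arora and Gl\"uck \cite{AGl} characterized individual maximum and antimaximum principles, for a class of abstract linear operators, by a domination property of the domain of the operator. For $p\neq2$ and general $\Omega$, the AMP is proved in \cite[Theorem~2.9]{BT} for sources vanishing near $\partial\Omega$. It is suggested there that a suitable control of $f$ near the irregular part of the boundary might be enough.

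Our main tool is an estimate for $u/\varphi_1$. Its closest relatives are the linear theory of intrinsic ultracontractivity \cite{DS}, the boundary Harnack inequalities with right-hand side in Lipschitz domains \cite{AKS,AS,RT}, and the boundary Harnack principle of Hara \cite{Ha} for $p$-harmonic functions in uniform domains, whose proof also works with levels of a quotient.

\section{Main results}\label{sec:main}

For an open set $D\subset\Omega$, let $\Lambda(D)=\inf\{\|\nabla v\|_p^p: v\in C_0^\infty(D),\ \|v\|_p=1\}$. Given $\alpha>0$, we introduce the \emph{Hopf inequality of order $\alpha$}:
\begin{itemize}
\item[\Hp{\alpha}] There is $c_H>0$ such that $\Lambda(\{x\in\Omega:\varphi_1(x)<t\})\ge c_H\,t^{-p/\alpha}$ for all $t>0$.
\end{itemize}
This condition does not depend on $m$. If $\Omega$ is Lipschitz, or planar and simply connected, or if $p>N$, it means precisely that
\[
\varphi_1\ge c\,d^{\,\alpha}\quad\text{in }\Omega .
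\]
These facts are part of Proposition~\ref{prop:geom}. For $\max\{1,N/p\}<\gamma<\infty$, we set
\[
\alpha_\gamma=\frac{p-N/\gamma}{p-1},\qquad r=\min\Big\{1,\frac1{p-1}\Big\},\qquad
\|f\|_{\gamma,r}=\Big(\int_0^\infty\big(t^{1/\gamma}f^*(t)\big)^r\,\frac{dt}t\Big)^{1/r},
\]
where $f^*$ is the decreasing rearrangement of $|f|$. The Lorentz space $L^{\gamma,r}(\Omega)$ defined by this quasinorm satisfies $L^{\gamma+\varepsilon}(\Omega)\subset L^{\gamma,r}(\Omega)\subset L^\gamma(\Omega)$ for all $\varepsilon>0$. Its nontrivial nonnegative elements form the set $L^{\gamma,r}_+$. The letter $\gamma$ always denotes an exponent in the range above. Note that $\alpha_N=1$ and $\alpha_\gamma\nearrow p'$ as $\gamma\to\infty$.

\subsection{Characterization of AMP}

\begin{theorem}\label{thm:main}
For any bounded domain $\Omega$, the following assertions are equivalent:
\begin{enumerate}
\item The AMP holds for every $f\in L^{\gamma,r}_+$.
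\item For every $f\in L^{\gamma,r}_+$ there is $\lambda\in\mathbb R$ such that \eqref{P} has a nonpositive solution.
\item For every $f\in L^{\gamma,r}_+$, the solution $w\in\W$ of $-\Delta_pw=f$ satisfies $w/\varphi_1\in L^\infty(\Omega)$.
\item The Hopf inequality \Hp{\alpha_\gamma} holds.
\end{enumerate}
\end{theorem}

Thus, the Hopf inequality of order one is \emph{equivalent} to the AMP in $L^{N,r}(\Omega)$, and each weaker order $\alpha<p'$ is equivalent to the AMP in a smaller space. To pass to the Lebesgue scale, let $\alpha_*$ be the infimum of those $\alpha$ for which \Hp{\alpha} holds. We will see that $\alpha_*\in[1,\infty]$. Define
\[
\gamma_*=\frac{N}{p-(p-1)\alpha_*}\ \text{ if }\alpha_*<p',\qquad \gamma_*=\infty\ \text{ otherwise}.
\]

\begin{corollary}\label{cor:leb}
In any bounded domain, $\gamma_*\ge N$ and the following assertions hold:
\begin{enumerate}
\item If $\gamma>\gamma_*$, then the AMP holds for all nontrivial nonnegative $f\in L^\gamma(\Omega)$.
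\item If $\gamma<\gamma_*$, then there is a nonnegative $f\in L^\gamma(\Omega)$ such that \eqref{P} has no nonpositive solution for any $\lambda\in\mathbb R$.
\item If $\alpha_*>p'$, then one can take $f=1$ in {\rm(ii)}.
\end{enumerate}
\end{corollary}

\begin{remark}
The endpoint $\gamma=\gamma_*<\infty$ is decided by Theorem~\ref{thm:main} in the Lorentz scale only. We make no claim about $L^{\gamma_*}(\Omega)$, about the largest admissible second Lorentz index, or about bounded sources when $\alpha_*=p'$. The square with $p=2$ belongs to this last borderline case.
\end{remark}

\subsection{Interval of validity of AMP}

\begin{theorem}\label{thm:quant}
Let \Hp{\alpha_\gamma} hold. There exist $c_0,c_1>0$, depending only on $N$, $p$, $\kappa$, $\gamma$, $|\Omega|$, $\|m\|_\kappa$, $\lambda_1$ and $c_H$, with the following property. If $f\in L^{\gamma,r}_+$ and
\begin{equation}\label{eq:interval}
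0<\lambda-\lambda_1\le c_0\Big(1-\frac{\lambda_1}{\lambda_2}\Big)\Theta(f),\qquad\text{where }\ \Theta(f)=\frac{\intO f\varphi_1\,dx}{\|f\|_{\gamma,r}},
\end{equation}
then every solution of \eqref{P} satisfies
\[
u\le-c_1\Big(\frac1{\lambda-\lambda_1}\intO f\varphi_1\,dx\Big)^{\frac1{p-1}}\varphi_1\quad\text{in }\Omega .
\]
\end{theorem}

This is a lower bound of the kind requested in \cite{Bo}. No compactness is used to produce $c_0$ and $c_1$, so they can be traced through the proof, although we do not compute them. The linear dependence on $\Theta(f)$ cannot be improved in general.

\begin{proposition}\label{prop:sharp}
Let $\Omega$ be of class $C^{1,1}$, $m=1$ and $\gamma=N$. There are $C>0$ and $f_n\in L_+^{N,r}$ with $\Theta(f_n)\to0$ such that \eqref{P} with $f=f_n$ has no negative solution for $\lambda>\lambda_1+C\Theta(f_n)$.
\end{proposition}

\subsection{Sign-changing sources and sublinear perturbations}

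Let $1<q<p$. Following \cite{BT}, consider the problem
\begin{equation}\label{eq:pert}
-\Delta_pu=\lambda\,m|u|^{p-2}u+\eta\,a|u|^{q-2}u+f,\qquad u\in\W,
\end{equation}
and replace the nonnegativity of $f$ by the weaker assumption
\begin{itemize}
\item[$(\mathcal F)$] $\intO f\varphi_1\,dx>0$, and \eqref{P} has no solution for $\lambda=\lambda_1$.
\end{itemize}

\begin{theorem}\label{thm:pert}
Let one of the following assumptions hold:
\begin{enumerate}[label={\rm(\Roman*)}]
\item \Hp{\alpha_\gamma} is satisfied and $a,f\in L^{\gamma,r}(\Omega)$.
\item \Hp{\alpha} is satisfied for some $\alpha$, and $a\varphi_1^{q-p},\,f\varphi_1^{1-p}\in L^\kappa(\Omega)$.
\end{enumerate}
Assume also $(\mathcal F)$ and $\intO a\varphi_1^q\,dx>0$. Then there is $\delta>0$ such that every solution of \eqref{eq:pert} satisfies
\begin{enumerate}
\item $\inf_\Omega u/\varphi_1>0$, if $\lambda\in(\lambda_1-\delta,\lambda_1)$ and $\eta\in(-\delta,0]$;
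\item $\sup_\Omega u/\varphi_1<0$, if $\lambda\in(\lambda_1,\lambda_1+\delta)$ and $\eta\in[0,\delta)$.
\end{enumerate}
\end{theorem}

\subsection{Geometric meaning of the Hopf inequality}

\begin{proposition}\label{prop:geom}
The following assertions hold:
\begin{enumerate}
\item \Hp{\alpha} is possible only for $\alpha\ge1$. If it holds for one weight satisfying $(\mathcal M)$, then it holds for all of them.
\item \Hp{\alpha} implies $\varphi_1\ge c\,d^{\,\alpha}$. The converse is true if $\|v/d\|_p\le C\|\nabla v\|_p$ on $C_0^\infty(\Omega)$. This is the case if $\Omega$ is Lipschitz, or planar and simply connected, or if $p>N$.
\item If $\Omega$ is a union of balls of a fixed radius, then \Hp{1} holds. If $\Omega$ is of class $C^1$, then $\alpha_*=1$. If $\Omega$ is Lipschitz, then $\alpha_*<\infty$.
\item Let $p=N=2$, $\alpha\ge1$, and let $\Phi$ map the unit disk conformally onto $\Omega$. Then \Hp{\alpha} holds if and only if $\Phi$ is H\"older continuous with exponent $1/\alpha$.
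\end{enumerate}
\end{proposition}

\begin{remark}
By (i)--(iii), $\varphi_1\ge c\,d$ in every $C^{1,1}$ domain and for every weight satisfying $(\mathcal M)$. This answers the question of \cite[Remark~2.6]{BT} affirmatively. Moreover, the AMP holds in $L^\gamma(\Omega)$, $\gamma>N$, in every $C^1$ domain, including those where the Hopf lemma fails. For the Laplacian in a simply connected planar domain, the AMP holds in $L^{\gamma,1}(\Omega)$, $\gamma\ge2$, exactly when the Riemann map is H\"older continuous with exponent $\gamma/(2\gamma-2)$. For instance, a polygon with smallest angle $\omega>\pi/2$ has $\gamma_*=2\omega/(2\omega-\pi)$.
\end{remark}

The paper is organized as follows. Section~\ref{sec:aux} contains preliminary inequalities. In Section~\ref{sec:comp} we estimate $u/\varphi_1$. The main results are proved in Section~\ref{sec:proofs}, and the proof of Proposition~\ref{prop:geom} is completed in Appendix~\ref{sec:geom}.

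\section{Auxiliary results}\label{sec:aux}

From now on we write $\varphi=\varphi_1$ and omit $dx$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Known facts}

We use four results of \cite{BT}. They are valid in any bounded domain, provided $a$ and $f$ are integrable to a power greater than $\max\{1,N/p\}$.
\begin{enumerate}[label={\rm(K\arabic*)}]
\item\label{K1} Solutions of \eqref{eq:pert} are bounded and continuous in $\Omega$ (Propositions~A.1, A.2).
\item\label{K2} The problem \eqref{P} is solvable for $\lambda\in(\lambda_1,\lambda_2)$ (Theorem~2.20).
\item\label{K3} If $0\le f\not\equiv0$ and $\lambda\ge\lambda_1$, then \eqref{P} has no nonnegative solution (Proposition~2.17).
\item\label{K4} Assume $(\mathcal F)$, and let $u_n$ solve \eqref{eq:pert} with parameters tending to $(\lambda_1,0)$. Then $\|u_n\|_\infty\to\infty$, and a subsequence of $u_n/\|u_n\|_\infty$ converges in $\W$ to $t\varphi$ for some $t\ne0$ (Lemma~3.6).
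\end{enumerate}

Recall the Picone inequality \cite{AH}:
$|\nabla u|^{p-2}\nabla u\cdot\nabla(|v|^p/u^{p-1})\le|\nabla v|^p$ a.e., for bounded Sobolev functions $u,v$ with $u$ locally bounded below by positive constants. Our test functions are admissible because a function from $W^{1,p}(\Omega)$ whose modulus is dominated by an element of $\W$ belongs to $\W$, see \cite[Lemma~1.25]{HKM}.

Put $\vartheta(\sigma)=1-N/p+N/\sigma$. If $p\le\sigma<\infty$ and $\vartheta(\sigma)>0$, the Gagliardo--Nirenberg inequality reads
\begin{equation}\label{eq:GN}
\|v\|_\sigma\le C\|v\|_p^{\vartheta(\sigma)}\|\nabla v\|_p^{1-\vartheta(\sigma)},\qquad v\in\W .
\end{equation}
It applies to $\bar\sigma=p\kappa/(\kappa-1)$, since $\theta:=\vartheta(\bar\sigma)=1-N/(p\kappa)>0$. In particular, $\intO|m||v|^p\le C\|\nabla v\|_p^p$.

For $\xi,\zeta\in\mathbb R^N$, both expressions
\[
\big(|\xi+\zeta|^{p-2}(\xi+\zeta)-|\xi|^{p-2}\xi\big)\cdot\zeta\quad\text{and}\quad|\xi+\zeta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\zeta
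\]
are comparable, with constants depending only on $p$, to
\[
\mathcal B(\xi,\zeta)=|\zeta|^2(|\xi|+|\zeta|)^{p-2},\qquad \mathcal B(\xi,0):=0 .
\]
Set $J(z)=\|\nabla z\|_p^p-\lambda_1\intO m|z|^p\ge0$. If $z=s\varphi\in\W$ with a bounded function $s\ge0$, then $s^p\varphi\in\W$. Testing the equation for $\varphi$ with $s^p\varphi$, we recover the two-sided estimate of Pinchover, Tertikas and Tintarev \cite{PTT}:
\begin{equation}\label{eq:PTT}
c\intO\mathcal B(s\nabla\varphi,\varphi\nabla s)\le J(s\varphi)\le C\intO\mathcal B(s\nabla\varphi,\varphi\nabla s).
\end{equation}

\subsection{A Hardy inequality}

\begin{lemma}\label{lem:hardy}
Let \Hp{\alpha} hold. Then $\alpha\ge1$ and
\begin{equation}\label{eq:hardy}
\intO\big(|\nabla\varphi|^p+\varphi^{p-p/\alpha}\big)\frac{|v|^p}{\varphi^p}\le C\|\nabla v\|_p^p\quad\text{for all }v\in\W .
\end{equation}
\end{lemma}

\begin{proof}
By Fatou's lemma, it suffices to prove \eqref{eq:hardy} for $v\in C_0^\infty(\Omega)$. The test function $|v|^p/\varphi^{p-1}$ gives
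\[
(p-1)\intO\frac{|\nabla\varphi|^p|v|^p}{\varphi^p}\le p\intO\Big(\frac{|\nabla\varphi||v|}{\varphi}\Big)^{p-1}|\nabla v|+\lambda_1\intO|m||v|^p ,
\]
and Young's inequality bounds the first term in \eqref{eq:hardy}. For the second one, take a smooth function $\chi$ supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. For $j\ge0$, the function $v\chi(2^j\varphi)$ has compact support in $\{\varphi<2^{2-j}\}$. Hence \Hp{\alpha} yields
\[
\int_{\{1/2<2^j\varphi\le1\}}\frac{|v|^p}{\varphi^{p/\alpha}}\le C\intO\big|\nabla\big(v\chi(2^j\varphi)\big)\big|^p\le C\int_{\{1/4\le2^j\varphi\le2\}}\Big(|\nabla v|^p+\frac{|\nabla\varphi|^p|v|^p}{\varphi^p}\Big).
\]
Summation over $j$ proves \eqref{eq:hardy}.

Suppose that $\alpha<1$, and let $v=\min\{\varphi,t\}$ with $t\in(0,1)$. Then $\|\nabla v\|_p^p=\lambda_1\intO m\varphi^{p-1}v\le Ct$. By \eqref{eq:hardy}, $t^{p-p/\alpha}|\{\varphi<t\}|\le Ct$, so that $|\{\varphi<t\}|=o(t)$ as $t\to0$. The Poincar\'e inequality in $W_0^{1,1}(\Omega)$ now leads to a contradiction:
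\[
t\|\varphi\|_1\le\|v\|_1\le C\|\nabla v\|_1\le Ct^{1/p}|\{\varphi<t\}|^{1/p'}=o(t).\qedhere
\]
\end{proof}

\subsection{Functions supported in small sets}

Let \Hp{\alpha} hold, and put $Q=N+p(\alpha-1)$. We measure the size of a measurable set $E\subset\Omega$ by
\[
[E]=\Big(\int_E\big(|\nabla\varphi|^p+\varphi^{p-p/\alpha}\big)\Big)^{1/p}+\Big(\int_E\varphi^{\bar\sigma}\Big)^{1/\bar\sigma}.
\]
This quantity vanishes only on null sets, and $[E]\to0$ as $|E|\to0$, since $\alpha\ge1$. By \eqref{eq:hardy} and the Sobolev inequality, there is $C_0>0$ such that
\begin{equation}\label{eq:cap}
[E]\le C_0\|\nabla z\|_p\quad\text{whenever } z\in\W\text{ and }z\ge\varphi\text{ a.e.\ in }E.
\end{equation}
Since $N\ge2$, we can fix $\beta$ with $\max\{1/N,1/p'\}<1/\beta<\min\{1,1/N+1/p'\}$. Then $1<\beta<N$, and the conjugate exponent satisfies $\beta'>p$ and $\vartheta(\beta')>0$. For $\gamma\ge N$ and $R>0$, define
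\[
\omega_f(R)=R^{N/\gamma}\Big(R^{-N}\int_0^{R^N}f^*(t)^\beta\,dt\Big)^{1/\beta}.
\]
We claim that
\begin{equation}\label{eq:dini}
\sum_{j\ge0}\omega_f(2^{-j}R)^r\le C\|f\|_{\gamma,r}^r\quad\text{for all }R>0.
\end{equation}
Indeed, let $R_j=2^{-j}R$ and $e_j=R_j^{N/\gamma}f^*(R_j^N)$. The monotonicity of $f^*$ gives $\sum_j e_j^r\le C\|f\|_{\gamma,r}^r$ and
$\omega_f(R_j)\le C\sum_{i\ge j}2^{-(i-j)N(1/\beta-1/\gamma)}e_{i+1}$.
As $\beta<\gamma$ and $r\le1$, \eqref{eq:dini} follows.

\begin{lemma}\label{lem:small}
Let \Hp{\alpha} hold, $R>0$, and $[E]\le y:=R^{Q/p}$. Let $0\le w\in\W$ vanish a.e.\ outside $E$, and put $X=\|\nabla w\|_p$. Then
\begin{gather}
\|w\|_p\le CRX,\label{eq:FK}\\
\intO|b|\,(w^{p-1}+\varphi^{p-1})\,w\le C\|b\|_\kappa R^\theta(X^{p-1}+y^{p-1})X\quad\text{for all }b\in L^\kappa(\Omega).\label{eq:b}
\end{gather}
If $\alpha=\alpha_\gamma$, then $\gamma\ge N$ and
\begin{equation}\label{eq:f}
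\intO|f|w\le C\,\omega_f(R)\,y^{p-1}X\quad\text{for all }f\in L^{\gamma,r}(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Split $E$ into $F=E\cap\{\varphi>R^\alpha\}$ and $G=E\setminus F$. From $\int_E\varphi^{p-p/\alpha}\le R^Q$ we get $|F|\le R^N$. By \eqref{eq:hardy}, H\"older's inequality and \eqref{eq:GN},
\[
\|w\|_{L^p(G)}\le R\|w\varphi^{-1/\alpha}\|_p\le CRX,\qquad
\|w\|_{L^p(F)}\le R^{1-\theta}\|w\|_{\bar\sigma}\le C(RX)^{1-\theta}\|w\|_p^\theta .
\]
Young's inequality gives \eqref{eq:FK}. Inserting \eqref{eq:FK} in \eqref{eq:GN}, we obtain
\begin{equation}\label{eq:sigma}
\|w\|_{\bar\sigma}\le CR^\theta X,\qquad\|w\|_{\beta'}\le CR^{1+N/p'-N/\beta}X .
\end{equation}
The left-hand side of \eqref{eq:b} is at most $\|b\|_\kappa(\|w\|_{\bar\sigma}^{p-1}+[E]^{p-1})\|w\|_{\bar\sigma}$. Since also $\|w\|_{\bar\sigma}\le CX$, this proves \eqref{eq:b}.

Let $\alpha=\alpha_\gamma$. Then $\alpha\ge1$ means $\gamma\ge N$, while $\alpha<p'$ means $p(\alpha-1)<p'$. Therefore
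\[
\int_G\varphi^{p'/\alpha}\le R^{p'-p(\alpha-1)}\int_G\varphi^{p-p/\alpha}\le R^{N+p'},
\]
and hence
\[
\|w\|_1\le|F|^{1/p'}\|w\|_p+R^{1+N/p'}\|w\varphi^{-1/\alpha}\|_p\le CR^{1+N/p'}X .
\]
Put $L=f^*(R^N)$. Both $L$ and $R^{-N/\beta}\|(|f|-L)_+\|_\beta$ are at most $R^{-N/\gamma}\omega_f(R)$. Using \eqref{eq:sigma}, we conclude that
\[
\intO|f|w\le L\|w\|_1+\|(|f|-L)_+\|_\beta\|w\|_{\beta'}\le C\omega_f(R)R^{1+N/p'-N/\gamma}X .
\]
This is \eqref{eq:f}, because $1+N/p'-N/\gamma=Q/p'$ by the definition of $\alpha_\gamma$.
\end{proof}

\section{Comparison with the first eigenfunction}\label{sec:comp}

The next result replaces both the $C^1(\overline\Omega)$-estimate and the boundary point lemma. We prove it by Stampacchia's truncation method \cite{St}, with multiples of $\varphi$ in the role of constant levels.

\begin{proposition}\label{prop:key}
Let \Hp{\alpha} hold. For any $M>0$ and $\varepsilon\in(0,1]$ there is $\varepsilon_0>0$ with the following property. Let $u\in\W$ satisfy, in the weak sense,
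\[
-\Delta_pu\le b\,(|u|^{p-1}+\varphi^{p-1})+f\quad\text{in }\Omega,
\]
where $b\geq 0$, $\|b\|_\kappa\le M$, and either $f=0$, or $\alpha=\alpha_\gamma$ and $\|f\|_{\gamma,r}\le\varepsilon_0$. If $[\{u>k\varphi\}]\le\varepsilon_0$ for some $k\in[-2,2]$, then $u\le(k+\varepsilon)\varphi$ a.e.\ in $\Omega$.
\end{proposition}

\begin{proof}
Put $R_j=2^{-j}\varepsilon_0^{p/Q}$, $y_j=R_j^{Q/p}$, and $\omega_j=R_j^\theta+\omega_f(R_j)$, the last term being absent if $f=0$. By \eqref{eq:dini},
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\omega_j^r\le C\big(\varepsilon_0^{p\theta r/Q}+\varepsilon_0^r\big).
\end{equation}

Suppose that $|k_j|\le3$ and that $E=\{u>k_j\varphi\}$ satisfies $[E]\le y_j$. Let $w=(u-k_j\varphi)_+$ and $x=\|\nabla w\|_p/y_j$. We claim that, for small $\varepsilon_0$,
\begin{equation}\label{eq:step}
x\le C_1\omega_j^r,
\end{equation}
with $C_1$ independent of $j$, $u$ and $\varepsilon_0$. We may assume $x>0$. Test the inequality for $u$ and the equation for $k_j\varphi$ with $w$, and subtract. Since $|u|\le w+3\varphi$ in $E$, Lemma~\ref{lem:small} gives
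\[
I:=\int_E\mathcal B(k_j\nabla\varphi,\nabla w)\le C\intO(b+\lambda_1|m|)(w^{p-1}+\varphi^{p-1})w+C\intO|f|w\le C\omega_jy_j^p(1+x^{p-1})x .
\]
If $p\ge2$, then $I\ge y_j^px^p$. If $p<2$, H\"older's inequality and $\int_E|\nabla\varphi|^p\le y_j^p$ give
\[
\|\nabla w\|_p^2\le I\Big(\int_E(3|\nabla\varphi|+|\nabla w|)^p\Big)^{\frac{2-p}p}\le I\,y_j^{2-p}(3+x)^{2-p},
\]
so that $I\ge c\,y_j^p\min\{x^2,x^p\}$. In both cases,
\[
\min\{x^{1/r},x^{p-1}\}\le C\omega_j(1+x^{p-1}).
\]
By \eqref{eq:sum}, we may assume $2C\omega_j<1$. As $1/r\ge p-1$, this rules out $x\ge1$. Thus $x<1$ and $x^{1/r}\le2C\omega_j$, which is \eqref{eq:step}.

Now define $k_0=k$ and $k_{j+1}=k_j+h_j$, where $h_j=2^{Q/p}C_0C_1\omega_j^r$. In view of \eqref{eq:sum}, we can choose $\varepsilon_0$ so that $\sum_j h_j\le\varepsilon$. Then $|k_j|\le3$ for all $j$. The bound $[\{u>k_j\varphi\}]\le y_j$ holds for $j=0$ by assumption. Suppose it holds for some $j$. Since $(u-k_j\varphi)_+/h_j\ge\varphi$ in $\{u>k_{j+1}\varphi\}$, we get from \eqref{eq:cap} and \eqref{eq:step} that
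\[
[\{u>k_{j+1}\varphi\}]\le C_0C_1\omega_j^ry_j/h_j=y_{j+1}.
\]
By induction, $[\{u>(k+\varepsilon)\varphi\}]\le y_j$ for all $j$, and so this set is null.
\end{proof}

\begin{corollary}\label{cor:comp}
Let \Hp{\alpha} hold, and let $u\in\W$ solve $-\Delta_pu=b|u|^{p-2}u+f$ with $b\in L^\kappa(\Omega)$.
\begin{enumerate}
\item If either $f=0$, or $\alpha=\alpha_\gamma$ and $f\in L^{\gamma,r}(\Omega)$, then $|u|\le C\varphi$.
\item If $f=0$ and $u>0$ in $\Omega$, then $u\ge c\,\varphi$.
\end{enumerate}
\end{corollary}

\begin{proof}
As $K\to\infty$, the measure of $\{|u|>K\varphi\}$ tends to zero, and so does $K^{1-p}\|f\|_{\gamma,r}$. Proposition~\ref{prop:key}, applied to $\pm u/K$ with $k=1$, proves (i). If $u>0$, the measure of $\{Ku<\varphi\}$ also tends to zero. Applying the proposition to $-Ku$ with $k=-1$ and $\varepsilon=1/2$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom} {\rm(i)}]
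The first claim is contained in Lemma~\ref{lem:hardy}. Any two weights satisfy $(\mathcal M)$ with a common $\kappa$. If \Hp{\alpha} holds for one of them, Corollary~\ref{cor:comp} shows that the two first eigenfunctions are comparable. The monotonicity of $\Lambda$ then transfers \Hp{\alpha} to the other weight.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Interval of validity of AMP}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
All constants in this proof, as well as those taken from Sections~\ref{sec:aux} and~\ref{sec:comp}, depend only on the quantities listed in the theorem. Put $\delta=\lambda-\lambda_1$ and $\Gamma=1-\lambda_1/\lambda_2\in(0,1)$. Since $\Theta(f)\le C$, \eqref{eq:interval} gives $\delta/\Gamma\le Cc_0$. We will decrease $c_0$ several times, first to ensure $\delta\le1$.

\emph{Step 1: normalization.} Let $u$ solve \eqref{P}. By \ref{K3}, $u_-\not\equiv0$, so we can write $u_-=Tv$ with $T>0$ and $\|v\|_p=4|\Omega|^{1/p}$. Testing \eqref{P} with $u_-$, we obtain
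\[
J(v)+T^{1-p}\intO fv=\delta\intO mv^p .
\]
In particular, $\|\nabla v\|_p^p\le\lambda\|m\|_\kappa\|v\|_{\bar\sigma}^p$, and \eqref{eq:GN} implies $\|\nabla v\|_p\le C$. Consequently,
\begin{equation}\label{eq:energy}
J(v)\le C\delta,\qquad\intO fv\le C\delta T^{p-1}.
\end{equation}

\emph{Step 2: the set $\{v\le\varphi\}$ is small.} The function $s=v/\varphi$ is bounded by Corollary~\ref{cor:comp}; the value of the bound will not be used. Define
\[
\tau_1(s)=\min\{(s-2)_+,1\}^2,\qquad\tau_2(s)=\min\{(2-s)_+,1\}^2,\qquad z_i=\tau_i(s)\varphi\in\W .
\]
Then $z_1z_2=0$, $z_1=\varphi$ in $\{s\ge3\}$, and $z_2=\varphi$ in $\{s\le1\}$.

At almost every point where $\nabla(\tau_i(s))\ne0$, we have $1<s<3$, $\tau_i=\ell^2$ and $|\tau_i'|=2\ell$, where $\ell=|s-2|\in(0,1)$. At such points,
\[
\mathcal B(\tau_i\nabla\varphi,\tau_i'\varphi\nabla s)=4\ell^2|\varphi\nabla s|^2\big(\ell^2|\nabla\varphi|+2\ell|\varphi\nabla s|\big)^{p-2}\le C\,\mathcal B(s\nabla\varphi,\varphi\nabla s).
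\]
This is clear for $p\ge2$. For $p<2$, bound the bracket below by $\ell^2(|\nabla\varphi|+|\varphi\nabla s|)$ and use $\ell^{2p-2}\le1$. Thus, \eqref{eq:PTT} and \eqref{eq:energy} give
\begin{equation}\label{eq:Jz}
J(z_i)\le C\delta,\qquad i=1,2.
\end{equation}

For at least one index $i$ we have
\begin{equation}\label{eq:gap}
J(z_i)\ge\Gamma\|\nabla z_i\|_p^p .
\end{equation}
Indeed, otherwise $\|\nabla z_i\|_p^p<\lambda_2\intO mz_i^p$ for both indices. Since $z_1z_2=0$, the normalized linear combinations of $z_1,z_2$ would then form an odd loop in $S$ on which $\|\nabla\cdot\|_p^p<\lambda_2$, contrary to \eqref{eq:eig}.

Let us exclude $i=1$. The function $w=(v-3\varphi)_+$ satisfies $\|w\|_p\ge\|v\|_p-3\|\varphi\|_p\ge|\Omega|^{1/p}$. Also $\|\nabla w\|_p\le C$, because $\|\nabla\varphi\|_p^p\le\lambda_1\|m\|_1$. Hence \eqref{eq:FK} forces $[\{s>3\}]\ge c$, and \eqref{eq:cap} gives $\|\nabla z_1\|_p\ge c$. For small $c_0$, this is incompatible with \eqref{eq:Jz} and \eqref{eq:gap}. Therefore \eqref{eq:gap} holds for $i=2$, and $\|\nabla z_2\|_p^p\le C\delta/\Gamma$. By \eqref{eq:cap}, the set $E=\{2z_2>\varphi\}\supset\{s\le1\}$ satisfies
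\begin{equation}\label{eq:E}
[E]\le y:=C(\delta/\Gamma)^{1/p}.
\end{equation}

\emph{Step 3: the amplitude $T$ is large.} The function $z=(2z_2-\varphi)_+$ vanishes outside $E$, equals $\varphi$ in $\{s\le1\}$, and satisfies $\|\nabla z\|_p\le2\|\nabla z_2\|_p+[E]\le Cy$. In particular, $\varphi\le v+z$ in $\Omega$. Combining \eqref{eq:energy}, \eqref{eq:f}, \eqref{eq:dini} and \eqref{eq:interval}, we get
\[
\intO f\varphi\le C\delta T^{p-1}+C\|f\|_{\gamma,r}\frac\delta\Gamma\le C\delta T^{p-1}+Cc_0\intO f\varphi .
\]
For small $c_0$ the last term can be absorbed, whence
\begin{equation}\label{eq:T}
T^{p-1}\ge\frac c\delta\intO f\varphi\qquad\text{and}\qquad T^{1-p}\|f\|_{\gamma,r}\le\frac{C\delta}{\Theta(f)}\le Cc_0 .
\end{equation}

\emph{Step 4: conclusion.} The function $u/T$ solves \eqref{P} with the source $T^{1-p}f$, and $\{u/T>-\varphi\}=\{s<1\}\subset E$. By \eqref{eq:E} and \eqref{eq:T}, for small $c_0$ Proposition~\ref{prop:key} applies with $b=(\lambda_1+1)|m|$, $k=-1$ and $\varepsilon=1/2$. It gives $u\le-T\varphi/2$ a.e., and hence everywhere by \ref{K1}. The first inequality in \eqref{eq:T} completes the proof.
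\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In this setting, it is classical that $\varphi\in C^1(\overline\Omega)$ and $c\,d\le\varphi\le Cd$. Let $f$ be the indicator function of a ball $B_\rho(x)$ with $d(x)=3\rho$ and $\rho$ small. Then $\Theta(f)$ is comparable to $\rho^N$. Take a smooth $0\le\chi\le1$ with $\chi=0$ in $B_\rho(x)$, $\chi=1$ outside $B_{2\rho}(x)$, and $|\nabla\chi|\le C/\rho$. The function $z=\chi\varphi$ satisfies $\|z\|_p\ge c$ and, by \eqref{eq:PTT}, $J(z)\le C\rho^N$.

Let $u$ be a negative solution. Test the equation for $|u|$ with $z^p/(|u|+\varepsilon)^{p-1}$, use $fz=0$ and the Picone inequality, and let $\varepsilon\to0$. This gives $\lambda\|z\|_p^p\le\|\nabla z\|_p^p$, that is, $\lambda-\lambda_1\le J(z)/\|z\|_p^p\le C\rho^N$. It remains to let $\rho\to0$.
\end{proof}

\subsection{Characterization of AMP}

In a general domain, we do not know in advance that a nonpositive solution is dominated by $\varphi$. We therefore compare it with the first eigenfunction of a larger weight. Choose an increasing sequence of compact sets $K_j\subset\Omega$ with $\||m|+1\|_{L^\kappa(\Omega\setminus K_j)}\le2^{-j}$, and put
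\[
\widetilde m=(|m|+1)\Big(1+\sum_{j\ge1}\mathbf 1_{\Omega\setminus K_j}\Big)\in L^\kappa(\Omega).
\]
Let $\widetilde\lambda_1$ and $\psi$ be the first eigenvalue and the normalized first eigenfunction for $\widetilde m$.

\begin{lemma}\label{lem:nec1}
Let $f\in L^{\gamma,r}_+$, and let \eqref{P} have a nonpositive solution for some $\lambda\in\mathbb R$. Then there is $C_f>0$ such that
\begin{equation}\label{eq:carl}
\intO f|v|^p\le C_f\,t^{p-1}\|\nabla v\|_p^p\quad\text{for all }t>0\text{ and }v\in C_0^\infty(\{\psi<t\}).
\end{equation}
\end{lemma}

\begin{proof}
Denote the solution by $-U$. Then $U\ge0$ is bounded and $-\Delta_pU+f=\lambda mU^{p-1}$. Fix $j$ such that $\lambda m<\widetilde\lambda_1\widetilde m$ a.e.\ outside $K_j$, and then $A>0$ such that $U\le\Psi:=A\psi$ in $K_j$.

We first show that $U\le\Psi$ in $\Omega$, using the test functions of Lindqvist \cite{Lin}. Put $\xi_\varepsilon=((U+\varepsilon)^p-(\Psi+\varepsilon)^p)_+$. Test the equation for $U$ with $\xi_\varepsilon/(U+\varepsilon)^{p-1}$ and that for $\Psi$ with $\xi_\varepsilon/(\Psi+\varepsilon)^{p-1}$. The difference of the gradient terms is nonnegative, by the Picone inequality applied twice in $\{U>\Psi\}$. Since $f\ge0$, we obtain
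\[
0\le\intO\bigg(\lambda m\Big(\frac U{U+\varepsilon}\Big)^{p-1}-\widetilde\lambda_1\widetilde m\Big(\frac\Psi{\Psi+\varepsilon}\Big)^{p-1}\bigg)\xi_\varepsilon .
\]
Dominated convergence gives $\intO(\lambda m-\widetilde\lambda_1\widetilde m)(U^p-\Psi^p)_+\ge0$. The first factor is negative a.e.\ in $\{U>\Psi\}$, and hence $U\le\Psi$.

Now take $v$ as in \eqref{eq:carl}, so that $U\le T:=At$ on its support. The test function $(U+T)|v|^p$ yields
\[
\intO|\nabla U|^p|v|^p+T\intO f|v|^p\le2pT\intO|\nabla U|^{p-1}|v|^{p-1}|\nabla v|+2|\lambda|T^p\intO|m||v|^p .
\]
By Young's inequality, $T\intO f|v|^p\le CT^p\|\nabla v\|_p^p$, which is \eqref{eq:carl}.
\end{proof}

\begin{lemma}\label{lem:nec2}
Let $\psi$ be the normalized first eigenfunction for any weight satisfying $(\mathcal M)$. If \eqref{eq:carl} holds for every $f\in L^{\gamma,r}_+$, with a constant depending on $f$, then $\psi$ satisfies \Hp{\alpha_\gamma}.
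\end{lemma}

\begin{proof}
Suppose not. Then there are $t_j>0$ such that $\rho_j=\Lambda(\{\psi<t_j\})^{-1/p}$ satisfies
\begin{equation}\label{eq:bad}
\rho_j^{\,p-N/\gamma}\,t_j^{1-p}=(\rho_j^{\alpha_\gamma}/t_j)^{p-1}\ge4^j .
\end{equation}
Take a nonzero $w\in C_0^\infty(\{\psi<t_j\})$ with $\|\nabla w\|_p\le2\rho_j^{-1}\|w\|_p$. We localize it by averaging over translations, an idea of Lieb \cite{Lieb}. Fix a nonzero $\chi\in C_0^\infty(B_1(0))$ and put $w_\xi(x)=w(x)\chi((x-\xi)/\rho_j)$. By Fubini's theorem,
\[
\int_{\mathbb R^N}\|\nabla w_\xi\|_p^p\,d\xi\le C\rho_j^{-p}\int_{\mathbb R^N}\|w_\xi\|_p^p\,d\xi ,
\]
with $C$ independent of $j$. So there is a nonzero $v_j\in C_0^\infty(\{\psi<t_j\})$, supported in a ball $B_j$ of radius $\rho_j$, with $\|\nabla v_j\|_p^p\le C\rho_j^{-p}\|v_j\|_p^p$. Define
\[
f=\sum_{j\ge1}2^{-j}\rho_j^{-N/\gamma}\,\mathbf 1_{B_j\cap\Omega}.
\]
The $j$th term has quasinorm at most $C2^{-j}$. Moreover, $\|\cdot\|_{\gamma,r}^r$ is equivalent to a subadditive functional, obtained by replacing $f^*(t)$ with $t^{-1}\int_0^tf^*$. Hence $f\in L^{\gamma,r}_+$. Inserting $v_j$ in \eqref{eq:carl}, we get $2^{-j}\rho_j^{-N/\gamma}\le CC_ft_j^{p-1}\rho_j^{-p}$, which contradicts \eqref{eq:bad} for large $j$.
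\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (iv)$\Rightarrow$(i) is given by Theorem~\ref{thm:quant}, and (i)$\Rightarrow$(ii) follows from \ref{K2}. If (ii) holds, then Lemmas~\ref{lem:nec1} and~\ref{lem:nec2} give \Hp{\alpha_\gamma} for the weight $\widetilde m$, and Proposition~\ref{prop:geom}~(i) gives (iv).

Next, (iv)$\Rightarrow$(iii) by Corollary~\ref{cor:comp}. Conversely, let $-\Delta_pw=f$ and $0\le w\le C\varphi$. For $v\in C_0^\infty(\{\varphi<t\})$, the test function $|v|^p/(w+t)^{p-1}$ and the Picone inequality give \eqref{eq:carl} with $\varphi$ in place of $\psi$. Thus, (iii)$\Rightarrow$(iv) by Lemma~\ref{lem:nec2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leb}]
Lemma~\ref{lem:hardy} gives $\alpha_*\ge1$, that is, $\gamma_*\ge N$. Only small $t$ matter in \Hp{\alpha}, so this condition holds for all $\alpha>\alpha_*$. If $\gamma>\gamma_*$, take $\tilde\gamma\in(\gamma_*,\gamma)$ and apply Theorem~\ref{thm:main} in $L^{\tilde\gamma,r}(\Omega)\supset L^\gamma(\Omega)$. If $\gamma<\gamma_*$, then \Hp{\alpha_\gamma} fails, and so does assertion (ii) of that theorem. Finally, if \eqref{P} with $f=1$ has a nonpositive solution, then \eqref{eq:carl} is exactly \Hp{p'} for the weight $\widetilde m$. Hence $\alpha_*\le p'$ by Proposition~\ref{prop:geom}~(i).
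\end{proof}

\subsection{Sign-changing sources and sublinear perturbations}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
Suppose that (i) or (ii) fails along solutions $u_n$ with parameters $(\mu_n,\eta_n)\to(\lambda_1,0)$ in place of $(\lambda,\eta)$. By \ref{K4}, $M_n=\|u_n\|_\infty\to\infty$, and we may assume that $v_n=u_n/M_n\to t\varphi$ in $\W$, where $0<|t|\le1$. We have
\[
-\Delta_pv_n=\mu_nm|v_n|^{p-2}v_n+g_n,\qquad g_n=\eta_nM_n^{q-p}a|v_n|^{q-2}v_n+M_n^{1-p}f .
\]
Under (I), $\|g_n\|_{\gamma,r}\to0$. Under (II), $|g_n|\le b(|v_n|^{p-1}+\varphi^{p-1})$ for large $n$, with a fixed $b\in L^\kappa(\Omega)$. Moreover, for any $\varepsilon\in(0,1]$, \eqref{eq:cap} gives
\[
[\{|v_n-t\varphi|>\varepsilon\varphi\}]\le C_0\varepsilon^{-1}\|\nabla(v_n-t\varphi)\|_p\to0 .
\]
Applying Proposition~\ref{prop:key} to $\pm v_n$ with $k=\pm t+\varepsilon$, we conclude that
\begin{equation}\label{eq:unif}
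v_n/\varphi\to t\quad\text{uniformly in }\Omega .
\end{equation}

The sign of $t$ is now determined as in \cite{BT}. If (i) fails, then $t<0$, $\mu_n<\lambda_1$ and $\eta_n\le0$. Testing with $v_n$, we get
\[
0\le J(v_n)=(\mu_n-\lambda_1)\intO m|v_n|^p+\eta_nM_n^{q-p}\intO a|v_n|^q+M_n^{1-p}\intO fv_n .
\]
By \eqref{eq:unif}, the right-hand side is negative for large $n$, a contradiction. If (ii) fails, then $t>0$, $\mu_n>\lambda_1$ and $\eta_n\ge0$. For large $n$, \eqref{eq:unif} allows us to test with $\varphi^p/v_n^{p-1}$, and the Picone inequality gives
\[
0\ge(\mu_n-\lambda_1)\intO m\varphi^p+\eta_nM_n^{q-p}\intO a\varphi^q\Big(\frac\varphi{v_n}\Big)^{p-q}+M_n^{1-p}\intO f\varphi\Big(\frac\varphi{v_n}\Big)^{p-1}.
\]
Here the right-hand side is positive for large $n$, again a contradiction.
\end{proof}

\appendix
\section{Verification of the Hopf inequality}\label{sec:geom}

\begin{proof}[Proof of Proposition~\ref{prop:geom} {\rm(ii)--(iv)}]
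(ii) Assume \Hp{\alpha}. By Corollary~\ref{cor:comp} and part (i), we may take $m=1$. The Harnack inequality \cite{Tr} shows that $B_{d(x)/4}(x)\subset\{\varphi<C\varphi(x)\}$ for every $x\in\Omega$. Hence $c\,\varphi(x)^{-p/\alpha}\le\Lambda(B_{d(x)/4}(x))=Cd(x)^{-p}$, as claimed.

Conversely, if $\varphi\ge c\,d^{\,\alpha}$, then $d\le Ct^{1/\alpha}$ in $\{\varphi<t\}$, and the Hardy inequality for $d$ gives \Hp{\alpha}. In each of the three listed cases the complement of $\Omega$ is uniformly $p$-fat, so this Hardy inequality holds by \cite{Le}.

(iii) Again we take $m=1$, so that $-\Delta_p\varphi\ge0$. Let $\Omega$ be a union of balls $B$ of radius $\rho_0$. Since $\varphi\ge c$ in $\{d\ge\rho_0/2\}$, comparison with a radial $p$-harmonic function gives $\varphi\ge c\operatorname{dist}(\cdot,\partial B)$ in each $B$, with a common $c$. Thus, for small $t$, every ball $B_{Ct}(x)$ with $x\in\Omega$ contains a ball of radius $t$ in which $\varphi\ge t$. Any $v\in C_0^\infty(\{\varphi<t\})$ vanishes there, and the Poincar\'e inequality gives
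\[
\int_{B_{Ct}(x)}|v|^p\le Ct^p\int_{B_{Ct}(x)}|\nabla v|^p .
\]
Summing over a covering of $\Omega$ with bounded overlap, we get \Hp{1}.

If $\Omega$ is of class $C^1$, there is a regularized distance $\varrho\in C^2(\Omega)$, comparable to $d$, such that $c\le|\nabla\varrho|\le C$ near $\partial\Omega$ and $\varrho|D^2\varrho|\to0$ as $d\to0$, see \cite{Lie}. For any $\alpha>1$,
\[
\Delta_p\varrho^\alpha=\alpha^{p-1}\varrho^{(\alpha-1)(p-1)-1}\big((\alpha-1)(p-1)|\nabla\varrho|^p+\varrho\,\Delta_p\varrho\big)\ge0
\]
near $\partial\Omega$. By comparison, $\varphi\ge c\,d^{\,\alpha}$, and (ii) gives \Hp{\alpha}.

If $\Omega$ is Lipschitz, any $x\in\Omega$ is joined to a fixed point by a Harnack chain of at most $C(1+|\log d(x)|)$ balls. Hence $\varphi\ge c\,d^{\,\alpha}$ for some $\alpha$, and (ii) applies again.

(iv) Let $G=-\log|\Phi^{-1}|$. Take a smooth concave function $F$ on $[0,\infty)$ with $F(t)=t$ near $0$ and $F=1$ for large $t$. Then $F(G)\in W_0^{1,2}(\Omega)$ is a positive eigenfunction, and hence the first one \cite{Cu}, for the bounded nonnegative weight $-F''(G)|\nabla G|^2/F(G)$. At the point $\Phi(z)$ it is comparable to $1-|z|$, while $d$ is comparable to $(1-|z|)|\Phi'(z)|$ by Koebe's theorem. In view of (i) and (ii), \Hp{\alpha} is equivalent to $|\Phi'(z)|\le C(1-|z|)^{1/\alpha-1}$. By the Hardy--Littlewood theorem, this is the H\"older continuity of $\Phi$ with exponent $1/\alpha$. Both classical theorems can be found in \cite{Po}.
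\end{proof}

\end{document}
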